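\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\cov}{\textnormal{Cov}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\mr}{\textnormal{mr}}
\newcommand{\cf}{\textnormal{cf}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\allowdisplaybreaks

\title{\bf Sixteen-fold robust estimation of causal effects via instrumental variables from an auxiliary population, with matching impossibility results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
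\maketitle

\begin{abstract}
An instrument observed in an auxiliary population can identify the average treatment effect in a target population when the two share the same confounding bias. Li, Liu, Ding and Geng gave a locally efficient estimator of this effect that is valid under any of six combinations of five or six correct working models. We construct one that is valid under any of sixteen combinations of four or five. It can be built to retain their six, needs no model for the treatment in the auxiliary population, and allows a continuous instrument. We then prove that the sixteen combinations are exhaustive. If models are placed on any transformation of the nuisance functions in the efficient influence function, uniformly consistent estimation is possible only when the modelled functions determine one of the sixteen. Moreover, no three continuous nuisance functions suffice in any parametrization, and any four smooth ones that suffice are a local reparametrization of one of our combinations.
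\end{abstract}

\section{Introduction}\label{sec:intro}

A valid instrumental variable (IV) is often found in one population but not in the population of interest. For example, cigarette prices may shift smoking among people with lower incomes and barely shift it among those with higher incomes. \citet{li2024} showed how the first population can inform the second. Under their equi-confounding assumption, the IV measures the confounding bias in the auxiliary population, and this bias is subtracted from the association seen in the target population. Their estimator combines ten working models. By their Theorem 3, it is consistent and asymptotically normal if any of six subsets of these models is correct, and efficient if all ten are.

Such guarantees have been studied for several related IV functionals. \citet{wang2018} obtained triple robustness for the average Wald estimand, \citet{liu2025} obtained it for a single-arm Wald estimand, and \citet{dukes2025} obtained quadruple robustness with a negative control population. In longitudinal problems, the number of protected combinations can grow exponentially with the number of time points \citep{molina2017,rotnitzky2017}. These properties usually come from a bias that is a sum of products of errors \citep{rotnitzky2021}, and they depend on how the model is parametrized \citep{chen2007,tchetgen2010}.

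A second group of papers asks when robustness is impossible. \citet{robins2001} and \citet{ying2024} gave conditions for a doubly robust estimating function to exist in a given parametrization, the latter emphasizing convexity. \citet{ritov1990} and \citet{robins1997} showed that unrestricted nuisance functions can defeat every estimator. To our knowledge, the six combinations of \citet{li2024} are the best guarantee available for their estimand, and no converse is known.

In this paper, we improve that guarantee and show how far it can go. The key step is to regress the instrument on the treatment, rather than the treatment on the instrument. The bias of the efficient influence function (EIF) then separates into four products. With suitably fitted nuisance models, this gives an estimator that is valid under $2^4=16$ combinations (Theorem~\ref{thm:mr}). The identifying assumptions and the EIF are those of \citet{li2024}. What is new is the parametrization, the fitting procedure, and three converses:
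\begin{itemize}
\item No transformation of the nuisance functions in the EIF gives a further combination (Theorem~\ref{thm:complete}).
\item Among the ten functions of \citet{li2024} there are exactly eight minimal combinations, and our estimator covers all eight (Theorem~\ref{thm:lists}).
\item Four working models are needed in any continuous parametrization, and our list contains every smooth way to succeed with four (Theorem~\ref{thm:four}).
\end{itemize}

Section~\ref{sec:id} gives the assumptions and the bias identity. Section~\ref{sec:mr} develops the estimators, Section~\ref{sec:limits} states the converses, and Section~\ref{sec:disc} describes what remains open. All proofs are in the supplementary material that follows.

\section{Notation, assumptions, and identification}\label{sec:id}

We observe $n$ independent copies of $O=(R,V,X,Y,Z)$. Here $R=1$ marks the auxiliary population and $R=0$ the target population, $V$ contains the covariates, and $X$ is a binary treatment. The outcome is $Y=Y_X$, where $Y_0,Y_1$ are potential outcomes. The real-valued instrument $Z$ is recorded only if $R=1$, and we set $Z=0$ otherwise. We assume that $Y_0,Y_1,Z$ have finite fourth moments and write $U$ for the unmeasured confounders. The estimand is
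\[
\tau=E(Y_1-Y_0\mid R=0).
\]
Table~\ref{tab:notation} lists the notation. We suppress the argument $V$ and write, for instance, $\kappa_X=X\kappa_1+(1-X)\kappa_0$.

\begin{table}[t]
\centering
\caption{Notation. The last block is used for comparison with \citet{li2024}, where $Z$ is binary.}\label{tab:notation}
\medskip
\small
\begin{tabular}{lll}
\toprule
Symbol & Definition & Meaning\\
\midrule
$\omega,\ \gamma,\ q$ & $f(R=1\mid V)$, $(1-\omega)/\omega$, $f(R=0)$ & Sampling mechanism\\
$\mu_r,\ \sigma_r^2$ & $E(X\mid V,R=r)$, $\mu_r(1-\mu_r)$ & Treatment mean and variance\\
$p_x$ & $f(X=x\mid V,R=1)$ & $p_1=\mu_1$, $p_0=1-\mu_1$\\
$\lambda_x$ & $E(Z\mid X=x,V,R=1)$ & Instrument mean in arm $x$\\
$\kappa_x,\ \nu_x$ & $E(Y_x\mid V,R=1)$, $E(Y_x\mid V,R=0)$ & Potential outcome means\\
$\beta_1,\ \beta_0$ & $\kappa_1-\kappa_0$, $\nu_1-\nu_0$ & Conditional effects\\
$\rho$ & $\cov(X,Y_0\mid V,R=0)$ & Confounding bias\\
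\midrule
$\pi$ & $E(Z\mid V,R=1)$ & Instrument propensity\\
$\mu_0^X,\ \mu_0^Y$ & $E(X\mid Z=0,V,R=1)$, $E(Y\mid Z=0,V,R=1)$ & Baseline means\\
$\delta^X$ & $E(X\mid Z=1,V,R=1)-\mu_0^X$ & First stage\\
$\phi_0$ & $\nu_0$ & Target baseline\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Preliminary assumptions}

The following are the assumptions of \citet{li2024}, except that $Z$ need not be binary.

\begin{assumption}[Latent ignorability]\label{a:1}
For $x=0,1$, $Y_x\indep X\mid V,U,R$ and $f(X=x\mid V,U,R)>0$.
\end{assumption}
\begin{assumption}[Instrument]\label{a:2}
Given $R=1$, we have $Z\indep U\mid V$, $Z\indep Y\mid X,V,U$, and $\cov(Z,X\mid V)\ne0$.
\end{assumption}
\begin{assumption}[No additive interaction]\label{a:3}
$E(Y_1-Y_0\mid V,U,R)=\beta_R(V)$.
\end{assumption}
\begin{assumption}[Selection positivity]\label{a:4}
$0<\omega(V)<1$.
\end{assumption}
\begin{assumption}[Equi-confounding]\label{a:5}
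$\cov(X,Y_0\mid V,R=1)=\cov(X,Y_0\mid V,R=0)$.
\end{assumption}

Because $\cov(Z,X\mid V,R=1)=p_0p_1(\lambda_1-\lambda_0)$, instrument relevance means $\lambda_1\neq\lambda_0$. The next lemma restates their identification result as moment equations.

\begin{lemma}\label{lem:id}
Under Assumptions~\ref{a:1}--\ref{a:5}, $(\kappa_0,\kappa_1,\rho,\nu_0,\nu_1)$ is the unique solution of
\begin{equation}\label{eq:mom}
\begin{aligned}
E\{(1,Z,X)(Y-\kappa_X)\mid V,R=1\}&=(0,0,\rho),\\
E\{(1,X)(Y-\nu_X)\mid V,R=0\}&=(0,\rho),
\end{aligned}
\end{equation}
and $\tau=E(\nu_1-\nu_0\mid R=0)$.
\end{lemma}

From now on, \eqref{eq:mom} defines these functions and $\tau$ for any observed data law with $\omega,\mu_0,\mu_1\in(0,1)$ and $\lambda_0\ne\lambda_1$.

\subsection{Identification from sixteen sets of nuisance functions}

Let $\Delta=(\lambda_0,\lambda_1,\kappa_0,\kappa_1,\omega,\rho,\mu_0,\nu_0,\nu_1)$, and define
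\begin{align*}
\xi(O;\Delta)&=\frac{(\lambda_X-Z)(Y-\kappa_X)}{\lambda_1-\lambda_0},\qquad
\zeta(O;\Delta)=(1-R)\rho+R\gamma(\xi-\rho),\\
\Phi(O;\Delta)&=(1-R)\Big\{\nu_1-\nu_0+\frac{(X-\mu_0)(Y-\nu_X)}{\sigma_0^2}\Big\}-\frac{\zeta}{\sigma_0^2}.
\end{align*}
The product of residuals $\xi$ is a pseudo-outcome for the confounding bias. Let $\tilde\Delta$ be any working value of $\Delta$ for which these expressions are defined, and write $e_g=\tilde g-g$ for the error in a function $g$.

\begin{theorem}\label{thm:bias}
Let $\calB=(p_0e_{\lambda_0}e_{\kappa_0}+p_1e_{\lambda_1}e_{\kappa_1})/(\tilde\lambda_1-\tilde\lambda_0)$. Then
\begin{align}
E\{\xi(O;\tilde\Delta)\mid V,R=1\}&=\rho-\calB,\label{eq:xi}\\
E\{\zeta(O;\tilde\Delta)\mid V\}&=(1-\omega)\rho-\omega(e_\gamma e_\rho+\tilde\gamma\calB),\label{eq:zeta}\\
E\{\Phi(O;\tilde\Delta)\mid V\}-(1-\omega)\beta_0&=(1-\omega)e_{\mu_0}\Big(\frac{e_{\nu_1}}{\tilde\mu_0}+\frac{e_{\nu_0}}{1-\tilde\mu_0}\Big)+\frac{\omega(e_\gamma e_\rho+\tilde\gamma\calB)}{\tilde\sigma_0^2}.\label{eq:bias}
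\end{align}
\end{theorem}

We call a set of nuisance functions \emph{basic} if it results from making one choice in each of the four braces
\begin{equation}\label{eq:basic}
\{\lambda_0\text{ or }\kappa_0\},\qquad\{\lambda_1\text{ or }\kappa_1\},\qquad\{\omega\text{ or }\rho\},\qquad\{\mu_0\text{ or }(\nu_0,\nu_1)\}.
\end{equation}
There are sixteen basic sets, eight with four members and eight with five. By \eqref{eq:bias}, $\tau=E\{\Phi(O;\tilde\Delta)\}/q$ whenever $\tilde\Delta$ is correct on a basic set.

\begin{remark}\label{rem:eif}
For binary $Z$, Theorem 2 of \citet{li2024} gives the nonparametric EIF of $\tau$. It equals $\{\Phi(O;\Delta)-(1-R)\tau\}/q$, as we verify in Section~\ref{s:1}. We can also write $\xi=(X-w)(Y-\kappa_X)$, where $w=(Z-\lambda_0)/(\lambda_1-\lambda_0)$ satisfies $E(w\mid X,V,R=1)=X$. Weights of this kind are familiar from nonparametric IV regression \citep{severini2012}. Expressing $w$ through $(\lambda_0,\lambda_1)$ is what separates the two treatment arms in $\calB$.
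\end{remark}

\section{Multiply robust estimation}\label{sec:mr}

\subsection{Estimation with parametric working models}

Theorem~\ref{thm:bias} is useful only if the functions in each basic set can be fitted consistently without help from models outside that set. The following procedure achieves this for all sixteen sets at once. Specify parametric models for $\lambda_0,\lambda_1,\kappa_0,\kappa_1,\omega,\rho,\mu_0$ and the pair $(\nu_0,\nu_1)$, each with its own parameter. Below, $\Pn$ is the sample mean, and each $D(V)$ is a chosen vector with the dimension of the parameter being estimated.

First, fit the regressions $\lambda_0,\lambda_1,\omega,\mu_0$ on their respective subsamples, by equations of the form $\Pn\{D(V)(\text{response}-\text{model})\}=0$. Linear and logistic regression are examples. Second, fit $\kappa_0$ and $\kappa_1$ by solving jointly
\begin{equation}\label{eq:kappa}
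\Pn\big[D_{\kappa_x}(V)\,R\,(Z-\hat\lambda_{1-x})(Y-\kappa_X)\big]=0\qquad(x=0,1).
\end{equation}
These are variants of the doubly robust IV equations of \citet{okui2012}. The equation for each arm centres $Z$ at its mean in the \emph{other} arm. Third, fit $\rho$ and then $(\nu_0,\nu_1)$ by solving
\begin{gather}
\Pn\big[D_\rho(V)\,R\,(\hat\xi-\rho)\big]=0,\label{eq:rho}\\
\Pn\sum_{x=0}^1D_{\nu_x}(V)\big\{(1-R)1(X=x)(Y-\nu_x)-(2x-1)\hat\zeta\big\}=0,\label{eq:nu}
\end{gather}
where $\hat\xi$ and $\hat\zeta$ use the functions already fitted. Our estimator is
\[
\hat\tau_{\mr}=\Pn\{\Phi(O;\hat\Delta)\}\big/\Pn(1-R).
\]

A working model may also depend on preliminary estimates obtained from separate estimating equations. It is then called correct if it contains the truth when these estimates are replaced by their limits. Collect all parameters in $\theta$, write the stacked equations as $\Pn\Psi(O;\theta)=0$, and write $\Phi(O;\theta)$ for $\Phi$ at the working functions. We use the usual conditions for estimating equations.

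\begin{assumption}[Regularity]\label{a:reg}
(i) The solution $\hat\theta$ converges in probability to an interior point $\theta^*$ with $E\Psi(O;\theta^*)=0$. When the other parameters are held at $\theta^*$, each population equation has a unique root in its own parameter, and so do the two equations \eqref{eq:kappa} taken together.

(ii) Near $\theta^*$, the functions $\Psi$ and $\Phi$ are continuously differentiable in $\theta$, and they and their derivatives have a square-integrable bound. The matrix $E\{\partial_\theta\Psi(O;\theta^*)\}$ is nonsingular.

(iii) Near $\theta^*$, the working functions are Lipschitz in $\theta$ with a square-integrable constant. The working values of $\omega,\mu_0,1-\mu_0$ and $|\lambda_1-\lambda_0|$ are bounded away from zero.
\end{assumption}

\begin{lemma}\label{lem:fit}
Suppose that Assumption~\ref{a:reg}(i) holds and the models for a basic set are correct. Then at $\theta^*$ every function in that set equals its true value.
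\end{lemma}

\begin{theorem}\label{thm:mr}
Suppose that Assumption~\ref{a:reg} holds and the models for at least one of the sixteen basic sets are correct. Then $n^{1/2}(\hat\tau_{\mr}-\tau)$ is asymptotically normal with mean zero, and the sandwich estimator of its variance is consistent. If all models are correct, the influence function is $\{\Phi(O;\Delta)-(1-R)\tau\}/q$, so for binary $Z$ the estimator attains the semiparametric efficiency bound.
\end{theorem}

\subsection{Comparison}\label{sec:comp}

Let $Z$ be binary. \citet{li2024} model the ten functions
\begin{equation}\label{eq:ten}
\pi,\ \mu_0^X,\ \mu_0^Y,\ \delta^X,\ \beta_1,\ \omega,\ \mu_0,\ \beta_0,\ \phi_0,\ \rho.
\end{equation}
Put $\mathcal A_1=(\pi,\mu_0^X,\delta^X)$ and $\mathcal A_2=(\mu_0^X,\mu_0^Y,\beta_1)$. Their six combinations join $\mathcal A_1$ or $\mathcal A_2$ to one of $(\omega,\mu_0)$, $(\omega,\beta_0,\phi_0)$ and $(\rho,\mu_0,\beta_0)$. With $\mu_1=\mu_0^X+\pi\delta^X$, the two parametrizations are related by
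\begin{equation}\label{eq:map}
\begin{gathered}
\lambda_1=\frac{\pi(\mu_0^X+\delta^X)}{\mu_1},\qquad
\lambda_0=\frac{\pi(1-\mu_0^X-\delta^X)}{1-\mu_1},\\
\kappa_x=\mu_0^Y+\beta_1(x-\mu_0^X),\qquad \nu_x=\phi_0+\beta_0x.
\end{gathered}
\end{equation}

\begin{corollary}\label{cor:eight}
Fit $\mathcal A_1$ and $\mathcal A_2$ as in Section 3.1 of \citet{li2024}. Choose models for $\lambda_x$ and $\kappa_x$ that contain the resulting functions \eqref{eq:map}, for example as offsets, and take $\nu_x=\phi_0+\beta_0x$. Under Assumption~\ref{a:reg}, $\hat\tau_{\mr}$ is consistent and asymptotically normal whenever the models are correct for one of the eight combinations
\begin{equation}\label{eq:eight}
\{\mathcal A_1\text{ or }\mathcal A_2\},\qquad\{\omega\text{ or }\rho\},\qquad\{\mu_0\text{ or }(\beta_0,\phi_0)\}.
\end{equation}
\end{corollary}

Thus all six earlier combinations are retained. The model for $\beta_0$ can be dropped from two of them, and two more combinations become available. Theorem~\ref{thm:mr} goes further. All six earlier combinations require a correct model for $\mu_0^X$, whereas every basic set leaves that function unrestricted. The basic set $(\kappa_0,\kappa_1,\rho,\nu_0,\nu_1)$ involves no propensity model at all. Mixed sets such as $(\lambda_0,\kappa_1,\rho,\mu_0)$ have no counterpart in \eqref{eq:eight}.

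\subsection{Flexible estimation}

We can also use cross-fitting \citep{chernozhukov2018}. Split the sample into a fixed number of folds of nearly equal size, independently of the data. For observations in fold $j$, evaluate $\Phi$ at estimates $\hat\Delta_{-j}$ computed from the other folds. Let $\hat\tau_{\cf}$ be the mean of these values divided by $\Pn(1-R)$. Write $\|\cdot\|$ for the $L_2(P)$ norm.

\begin{theorem}\label{thm:cf}
Suppose that $E(Y^4+Z^4\mid V)$ and all true and fitted components of $\Delta$ are uniformly bounded. Suppose also that the true and fitted $\omega,\mu_0,1-\mu_0,|\lambda_1-\lambda_0|$ are bounded away from zero, and that $\|e_g\|=o_P(1)$ for every component $g$ in every fold. Let $r_n$ be the maximum over folds of
\[
\|e_{\lambda_0}\|\|e_{\kappa_0}\|+\|e_{\lambda_1}\|\|e_{\kappa_1}\|+\|e_\omega\|\|e_\rho\|+\|e_{\mu_0}\|(\|e_{\nu_0}\|+\|e_{\nu_1}\|).
\]
Then $\hat\tau_{\cf}-\tau=\Pn\{\Phi(O;\Delta)-(1-R)\tau\}/q+O_P(r_n)+o_P(n^{-1/2})$.
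\end{theorem}

The rate condition in Theorem 4 of \citet{li2024} contains the square of the error in $\mu_0^X$, so that function must be estimated faster than $n^{-1/4}$. Here no single function is subject to such a requirement. If all functions are bounded and the true and fitted $\mu_1$ stay away from $0$ and $1$, then \eqref{eq:map} is Lipschitz. Their condition then implies $r_n=o_P(n^{-1/2})$ for the induced estimates.

\section{Limits of multiple robustness}\label{sec:limits}

\subsection{Formulation}

An impossibility result for a submodel applies to every larger model. We therefore let $Y$ and $Z$ be binary and $V$ be uniform on $[0,1]$. Given $V=v$, the law of $(R,X,Y,Z)$ is a probability vector $k(v)$ on twelve cells. Fix an open ball $\calK$ in this eleven-dimensional simplex, such that all cells are positive and $\lambda_0\neq\lambda_1$ on its closure. The ball can be arbitrarily small. It can also be chosen so that every law considered below arises from a causal model satisfying Assumptions~\ref{a:1}--\ref{a:5} (Section~\ref{s:coord}).

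Each nuisance function is obtained by evaluating a function on $\calK$ at $k(v)$. A choice of functions to model is therefore a map $N$ defined on $\calK$. Let
\[
\calP(N)=\{P:\ k(\cdot)\text{ is measurable},\ k(v)\in\calK\text{ for all }v,\ N\{k(v)\}\text{ does not depend on }v\}.
\]
In $\calP(N)$, intercept-only models for $N$ are correct and nothing else is assumed, not even smoothness, in the spirit of \citet{robins1997}. Any working models for $N$ that include the constant functions are correct throughout $\calP(N)$.

We call $N$ \emph{adequate} if some estimator of $\tau$ is uniformly consistent over $\calP(N)$. If $N$ is not adequate, correct models for $N$ cannot guarantee uniform consistency, whatever estimator is used.

\subsection{Completeness of the sixteen sets}

\begin{theorem}\label{thm:complete}
Let $N$ be any function of $\Delta$. Then $N$ is adequate if and only if, on each level set of $N$, all members of some basic set are constant. In that case $\hat\tau_{\mr}$ with intercept-only models is uniformly $n^{1/2}$-consistent over $\calP(N)$.

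The same conclusions hold for any map $N$ each of whose level sets contains two laws that agree in $(\omega,\lambda_0,\lambda_1)$ and differ in $\mu_1$.
\end{theorem}

The map $N$ may have any dimension and need not be continuous. The next result specializes to the two lists of nuisance functions. For our list, it also excludes estimators that converge at some rate for each fixed law, which is the mode of convergence in Theorem~\ref{thm:mr}.

\begin{theorem}\label{thm:lists}
(i) A subset $S$ of the nine functions in $\Delta$ is adequate if and only if it contains a basic set. If it contains none, then for every estimator $\hat\tau_n$ and every sequence $\epsilon_n\to0$, there is a fixed $P\in\calP(S)$ with $P(|\hat\tau_n-\tau|>\epsilon_n)>1/4$ for infinitely many $n$.

(ii) A subset of the ten functions \eqref{eq:ten} is adequate if and only if it contains one of the eight combinations \eqref{eq:eight}.
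\end{theorem}

\subsection{The smallest number of working models}

We now allow arbitrary functions of the conditional law, including functions of $\mu_1$.

\begin{theorem}\label{thm:four}
(i) No continuous map $N:\calK\to\mathbb R^m$ with $m\le3$ is adequate.

(ii) Let $N:\calK\to\mathbb R^4$ be continuously differentiable and adequate. Then its derivative has rank four on a dense open set. Near each point of rank four, $N$ is an invertible transformation of one of the eight basic sets with four members.
\end{theorem}

One might hope that every adequate $N$ determines a basic set. This is false, so the condition on $N$ in Theorem~\ref{thm:complete} cannot simply be deleted.

\begin{example}\label{ex:exotic}
Let $N=(\pi,\mu_1,\beta_1,\omega,\mu_0)$. By \eqref{eq:mom}, $E\{R(Z-\pi)(Y-\beta_1X)\mid V\}=0$ and
\[
q\tau=E\big[\{(1-R)(X-\mu_0)Y-R\gamma(X-\mu_1)(Y-\beta_1X)\}/\sigma_0^2\big].
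\]
On $\calP(N)$, the five constants and hence $\tau$ can be estimated by sample moments that ignore $V$. So $N$ is adequate. Yet on its level sets, varying $\delta^X$ moves both $\lambda_0$ and $\lambda_1$, and $\kappa_0$ and $\kappa_1$ can be shifted together. No basic set is constant there.
\end{example}

\section{Discussion}\label{sec:disc}

Under equi-confounding, the robustness available for $\tau$ is described by the four choices in \eqref{eq:basic}. One locally efficient estimator attains all sixteen combinations. These exhaust the possibilities for models on the nuisance functions of the EIF, and they include every smooth specification of the smallest possible size.

Some questions remain. We have not classified all specifications of five or more functions that restrict $\mu_1$, such as Example~\ref{ex:exotic}, and Theorem~\ref{thm:mr} does not cover them all. If $Z$ takes more than two values, the causal assumptions impose over-identifying restrictions. Our estimator remains sixteen-fold robust but does not exploit them, and we make no efficiency claim in that case. Finally, our results are asymptotic. Finite-sample behaviour, especially when the fitted $\lambda_1-\lambda_0$ is small, requires numerical study.

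\section*{Supplementary material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Proofs for Section~\ref{sec:id}}\label{s:1}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
Let $m=E(Y_0\mid V,U,R)-E(Y_0\mid V,R)$, and let $\varepsilon=Y-R\kappa_X-(1-R)\nu_X$. Assumptions~\ref{a:1} and \ref{a:3} give $E(\varepsilon\mid X,V,U,R)=m$. By Assumption~\ref{a:2}, we may add $Z$ to the conditioning set, and $E(m\mid Z,V,R)=0$. Hence $\varepsilon$ and $Z\varepsilon$ have mean zero given $(V,R)$. Also, by Assumptions~\ref{a:1} and \ref{a:5},
\[
E(X\varepsilon\mid V,R)=E(Xm\mid V,R)=\cov(X,Y_0\mid V,R)=\rho.
\]
This proves \eqref{eq:mom}. Its first two equations read
\begin{equation}\label{eq:lin}
p_0\kappa_0+p_1\kappa_1=E(Y\mid V,R=1),\qquad p_0\lambda_0\kappa_0+p_1\lambda_1\kappa_1=E(ZY\mid V,R=1).
\end{equation}
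The determinant is $p_0p_1(\lambda_1-\lambda_0)\ne0$. The third equation then determines $\rho$, and the last two give
\begin{equation}\label{eq:nusol}
\nu_1=E(Y\mid X=1,V,R=0)-\frac{\rho}{\mu_0},\qquad \nu_0=E(Y\mid X=0,V,R=0)+\frac{\rho}{1-\mu_0}.
\end{equation}
The formula for $\tau$ follows by iterated expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Condition on $V$ and $R=1$. Since $\tilde\lambda_X=\tilde\lambda_0+X(\tilde\lambda_1-\tilde\lambda_0)$, equations \eqref{eq:mom} give
\[
E\{(\tilde\lambda_X-Z)(Y-\kappa_X)\}=(\tilde\lambda_1-\tilde\lambda_0)\rho.
\]
Conditioning on $X$ gives $E\{(\tilde\lambda_X-Z)(\tilde\kappa_X-\kappa_X)\}=\sum_xp_xe_{\lambda_x}e_{\kappa_x}$. Subtracting yields \eqref{eq:xi}. Hence
\[
E\{\zeta(O;\tilde\Delta)\mid V\}=(1-\omega)(\rho+e_\rho)-\omega\tilde\gamma(e_\rho+\calB),
\]
which is \eqref{eq:zeta} because $1-\omega=\omega\gamma$. Finally, \eqref{eq:mom} gives
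\[
E\Big\{\frac{(X-\tilde\mu_0)(Y-\tilde\nu_X)}{\tilde\sigma_0^2}\,\Big|\,V,R=0\Big\}=\frac{\rho}{\tilde\sigma_0^2}-\frac{\mu_0}{\tilde\mu_0}e_{\nu_1}+\frac{1-\mu_0}{1-\tilde\mu_0}e_{\nu_0}.
\]
Add $\tilde\nu_1-\tilde\nu_0=\beta_0+e_{\nu_1}-e_{\nu_0}$, multiply by $1-\omega$, and subtract \eqref{eq:zeta} divided by $\tilde\sigma_0^2$. The result is \eqref{eq:bias}.
\end{proof}

\begin{proof}[Verification of Remark~\ref{rem:eif}]
With $\varepsilon$ as above, the EIF of \citet{li2024} is $1/q$ times
\[
(1-R)(\beta_0-\tau)+(1-R-R\gamma)\frac{(X-\mu_R)\varepsilon-\rho}{\sigma_0^2}+\frac{R\gamma\sigma_1^2}{\sigma_0^2}\,\frac{(Z-\pi)\varepsilon}{\pi(1-\pi)\delta^X}.
\]
We have $\pi(1-\pi)\delta^X=\sigma_1^2(\lambda_1-\lambda_0)$ and $\pi=\lambda_0+\mu_1(\lambda_1-\lambda_0)$. Therefore
\[
X-\mu_1-\frac{\sigma_1^2(Z-\pi)}{\pi(1-\pi)\delta^X}=\frac{\lambda_X-Z}{\lambda_1-\lambda_0},
\]
and the first display equals $\Phi-(1-R)\tau$.
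\end{proof}

\section{Proofs for Section~\ref{sec:mr}}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Let $S$ be the basic set. Whichever of $\lambda_0,\lambda_1,\omega,\mu_0$ belong to $S$ have correct limits, because their true parameters solve their population equations. Next, \eqref{eq:mom} gives
\[
E\{(Z-\tilde\lambda_{1-x})(Y-\tilde\kappa_X)\mid V,R=1\}=-p_x(\lambda_x-\tilde\lambda_{1-x})e_{\kappa_x}+p_{1-x}e_{\lambda_{1-x}}e_{\kappa_{1-x}}.
\]
Suppose $\kappa_x\in S$. If also $\lambda_{1-x}\in S$, the last term vanishes whatever the value of $\tilde\kappa_{1-x}$. The true $\kappa_x$ then solves its own population equation. Otherwise $\kappa_{1-x}\in S$, and the true pair solves both equations. In either case, uniqueness of the root makes the limit of $\hat\kappa_x$ correct. Thus $\calB=0$ at $\theta^*$.

If $\rho\in S$, then by \eqref{eq:xi} the true $\rho$ solves the population version of \eqref{eq:rho}, so its limit is correct. Since $S$ contains $\omega$ or $\rho$, we have $e_\gamma e_\rho=0$. Then \eqref{eq:zeta} gives $E(\zeta\mid V)=(1-\omega)\rho$ at $\theta^*$. By \eqref{eq:mom},
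\[
E\{(1-R)1(X=x)(Y-\nu_x)\mid V\}=(2x-1)(1-\omega)\rho.
\]
So if $\nu_0,\nu_1\in S$, the true pair solves the population version of \eqref{eq:nu}, and its limit is correct too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mr}]
Lemma~\ref{lem:fit} and \eqref{eq:bias} give $E\{\Phi(O;\theta^*)-(1-R)\tau\}=0$. Append the equation $\Pn\{\Phi(O;\theta)-(1-R)\tau\}=0$ to $\Pn\Psi=0$. The Jacobian of the enlarged system is block triangular and nonsingular. A mean value expansion and the uniform law of large numbers, both justified by Assumption~\ref{a:reg}(ii), show that $\hat\tau_{\mr}$ is asymptotically linear with influence function
\[
q^{-1}\big[\Phi-(1-R)\tau-E(\partial_\theta\Phi)\{E(\partial_\theta\Psi)\}^{-1}\Psi\big],
\]
evaluated at $\theta^*$. The same uniform law makes the sandwich estimator consistent \citep[Section 6]{newey1994}.

If all models are correct, all errors vanish at $\theta^*$. Then \eqref{eq:bias} and Assumption~\ref{a:reg}(iii) give $E\Phi(O;\theta)-q\tau=O(|\theta-\theta^*|^2)$. Hence $E(\partial_\theta\Phi)=0$ at $\theta^*$, and Remark~\ref{rem:eif} completes the proof.
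\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eight}]
In the preliminary fit, $\pi,\mu_0^X,\mu_0^Y$ are ordinary regressions. The equations for $\delta^X$ and $\beta_1$ multiply the residuals $X-\mu_0^X-\delta^XZ$ and $Y-\mu_0^Y-\beta_1(X-\mu_0^X)$ by functions of $(Z,V)$. At the true values, both residuals have mean zero given $(Z,V,R=1)$. So each of $\mathcal A_1$ and $\mathcal A_2$ is fitted consistently when its own three models are correct. By \eqref{eq:map}, the models for $(\lambda_0,\lambda_1)$ are correct in the first case, and those for $(\kappa_0,\kappa_1)$ in the second. Every combination in \eqref{eq:eight} thus yields a correct basic set, and Theorem~\ref{thm:mr} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
Fix a fold and condition on the others. The boundedness conditions give
\[
|\Phi(O;\hat\Delta_{-j})-\Phi(O;\Delta)|\le C(1+|Y|)(1+|Z|)\sum_g|e_g(V)|,
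\]
and the right side has second moment $o_P(1)$. By Chebyshev's inequality, the fold average of the difference is within $o_P(n^{-1/2})$ of its conditional mean. That mean is at most $Cr_n$ in absolute value, by \eqref{eq:bias} and the Cauchy--Schwarz inequality. Sum over folds, and use $\Pn(1-R)\to q$ and $\Pn\{\Phi(O;\Delta)-(1-R)\tau\}=O_P(n^{-1/2})$.
\end{proof}

\section{Proofs for Section~\ref{sec:limits}}

\subsection{Coordinates and causal compatibility}\label{s:coord}

For $k\in\calK$, put $\chi=E\{ZX(Y-\kappa_1)\mid R=1\}$, $\chi_1=\chi$ and $\chi_0=\rho-\chi$. The five \emph{design} coordinates $(\omega,\mu_0,\mu_1,\lambda_0,\lambda_1)$ determine the law of $(R,X,Z)$. By \eqref{eq:mom}, the six \emph{response} coordinates $(\kappa_0,\kappa_1,\rho,\nu_0,\nu_1,\chi)$ then determine $k$ through
\begin{equation}\label{eq:chart}
\begin{aligned}
E\{Y1(X=x,Z=z)\mid R=1\}&=f(x,z\mid R=1)\kappa_x+(2x-1)\chi_z,\\
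E\{Y1(X=x)\mid R=0\}&=f(x\mid R=0)\nu_x+(2x-1)\rho.
\end{aligned}
\end{equation}
The correspondence is rational in both directions, so these eleven quantities form a smooth coordinate system on $\calK$. By \eqref{eq:map}, so do the ten functions \eqref{eq:ten} together with $\chi$.

Suppose that $\calK$ is a small ball around a law with $\rho=\chi=0$, and fix a small $c>0$. Let $U=\pm1$ be a fair sign independent of $(V,R,Z)$. Given $(U,V,R)$, let $Y_0,Y_1$ be independent of $(X,Z)$, with $Y_x$ Bernoulli of mean $R\kappa_x+(1-R)\nu_x+cU$. Set
\begin{align*}
f(X=1\mid z,U,V,R=1)&=f(X=1\mid z,V,R=1)+U\chi_z/\{c\,f(z\mid V,R=1)\},\\
f(X=1\mid U,V,R=0)&=\mu_0+U\rho/c.
\end{align*}
If the ball is small enough, all these probabilities lie in $(0,1)$. The construction reproduces \eqref{eq:chart}, and $\cov(X,Y_0\mid V,R)=cE(XU\mid V,R)=\rho$ in both populations. Thus Assumptions~\ref{a:1}--\ref{a:5} hold for every measurable $k(\cdot)$ with values in $\calK$.

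\subsection{A randomization argument}

Define $F(k)=(1-\omega)\beta_0$, so that $q\tau=\int_0^1F\{k(v)\}\,dv$. The two lemmas below apply the classical device of \citet{ritov1990} and \citet{robins1997}.

\begin{lemma}\label{lem:rand}
Let $k_1(\cdot),\dots,k_J(\cdot)$ be measurable maps into $\calK$ and $\alpha_1,\dots,\alpha_J$ be probabilities summing to one. Let $\bar P$ have conditional law $\sum_j\alpha_jk_j(v)$. Divide $[0,1]$ into $M$ equal intervals and label them independently with probabilities $\alpha_j$. For a labelling $\sigma$, let $P_\sigma$ use $k_j(v)$ on the intervals labelled $j$. As $M\to\infty$ with $n$ fixed, the average of $P_\sigma^n$ converges to $\bar P^n$ in total variation, and $\tau(P_\sigma)$ converges in probability to
\[
\tau'=\sum_j\alpha_j\int_0^1F\{k_j(v)\}\,dv\Big/\bar P(R=0).
\]
\end{lemma}

\begin{proof}
With probability at least $1-n^2/(2M)$, the $n$ covariate values fall in distinct intervals. On that event their labels are independent, so the two conditional laws of the remaining data agree. The numerator and denominator of $\tau(P_\sigma)$ are sums of $M$ independent terms of size $O(1/M)$, so they concentrate at their means.
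\end{proof}

\begin{lemma}\label{lem:flat}
If $N$ is adequate and $L$ is the affine hull of a level set of $N$, then $F$ is affine on $L\cap\calK$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rand} to constant maps $k_j$ in the level set. Every $P_\sigma$ lies in $\calP(N)$. So does $\bar P$, because its conditional law is constant and $\calK$ is convex.

If $\tau'\ne\tau(\bar P)$, a uniformly consistent estimator would, for some fixed $n$ and all large $M$, distinguish $\bar P^n$ from the average of $P_\sigma^n$ with both error probabilities below $1/4$. This contradicts Lemma~\ref{lem:rand}. Hence $F(\sum\alpha_jk_j)=\sum\alpha_jF(k_j)$, and $F$ is affine on the convex hull of the level set. That hull has nonempty interior in $L$, and $F$ is rational, so $F$ is affine on all of $L\cap\calK$.
\end{proof}

\subsection{The affine subspaces on which $F$ is affine}

Regard $k$ as a vector of twelve cell masses. Define linear forms in $k$ as the masses of the following events:
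\begin{align*}
T_x&:\{R=0,X=x\}, & C_x&:\{R=0,X=x,Y=1\}, & W_x&:\{R=1,X=x\},\\
A_x&:\{R=1,X=x,Z=1\}, & B_x&:\{R=1,X=x,Y=1\}.
\end{align*}
Put $T=T_0+T_1$, $W=W_0+W_1$ and $\Lambda=A_1W_0-A_0W_1$. Then $\gamma=T/W$, $\mu_0=T_1/T$ and $\lambda_x=A_x/W_x$. Also $\Lambda=W_0W_1(\lambda_1-\lambda_0)$ is nonzero on $\calK$.

Extend each nuisance function to be homogeneous of degree zero in $k$, and extend $F$ as $T\beta_0$. Cramer's rule in \eqref{eq:lin} shows that $\Lambda\kappa_x$ is a quadratic form. Let $G=W\rho$. From \eqref{eq:mom} and \eqref{eq:nusol},
\begin{equation}\label{eq:GF}
G=B_1-W_1\kappa_1=W_0\kappa_0-B_0,\qquad
F=\frac{TC_1}{T_1}-\frac{TC_0}{T_0}-\frac{T^3G}{T_0T_1W}.
\end{equation}

\begin{lemma}\label{lem:alg}
Let $L$ be an affine subspace of the hyperplane of total mass one. Suppose that $L$ meets $\calK$ and that $F$ is affine on $L\cap\calK$. If some direction $u$ of $L$ has $T(u)=0$ and $\Lambda(u)\ne0$, then all members of some basic set are constant on $L\cap\calK$.
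\end{lemma}

\begin{proof}
Restrict all forms to the linear span of $L$. Polynomials on this space have unique factorization, and nonzero linear forms are prime. By homogeneity, $F$ equals a linear form $\ell$ as a rational function on this space.

The vector $u$ gives two facts. First, $T$ does not divide $\Lambda$. Second, $u$ has total mass zero, so $W(u)=0$, and then $\Lambda(u)\neq0$ forces $W_1(u)=-W_0(u)\ne0$. Since $W_0$ and $W_1$ are both positive on $\calK$, they are not proportional.

\emph{Step 1: $G$ is linear.} By \eqref{eq:GF},
\begin{equation}\label{eq:poly}
T^3G=W\{T(C_1T_0-C_0T_1)-\ell T_0T_1\}.
\end{equation}
So $T^3G$ is a polynomial, and so is $\Lambda G$. The reduced denominator of $G$ divides the coprime polynomials $T^3$ and $\Lambda$. Thus $G$ is a polynomial. It is homogeneous of degree one, and hence linear.

\emph{Step 2: for each $x$, $\kappa_x$ or $\lambda_x$ is constant.} By Step 1 and \eqref{eq:GF}, $\ell_x=W_x\kappa_x$ is linear. The identity $W_x\cdot(\Lambda\kappa_x)=\ell_x\Lambda$ shows that $W_x$ divides $\ell_x$ or $\Lambda$. In the first case $\kappa_x$ is constant. In the second, $W_x$ divides $A_xW_{1-x}$. It therefore divides $A_x$, and $\lambda_x$ is constant.

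\emph{Step 3: $\omega$ or $\rho$ is constant.} By \eqref{eq:poly}, $W$ divides $T^3G$. If it divides $T$, then $\omega$ is constant. If it divides $G$, then $\rho$ is constant. Either way, $\ell'=TG/W=T\rho$ is linear.

\emph{Step 4: $\mu_0$ or $(\nu_0,\nu_1)$ is constant.} If $T_0$ and $T_1$ are proportional, then $\mu_0$ is constant. Otherwise $T_0,T_1,T$ are pairwise nonproportional. By \eqref{eq:nusol}, $\nu_1=(C_1-\ell')/T_1$ and $\nu_0=(C_0+\ell')/T_0$. So $F=\ell$ reads
\[
T\{T_0(C_1-\ell')-T_1(C_0+\ell')\}=\ell T_0T_1.
\]
Hence $T_1$ divides $C_1-\ell'$ and $T_0$ divides $C_0+\ell'$, which makes $\nu_1$ and $\nu_0$ constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}}

If $N$ is a function of $\Delta$, then $\mu_1$ can be varied within each level set while the other coordinates stay fixed. It therefore suffices to treat the more general condition.

Suppose that $N$ is adequate. Take two laws in a level set that agree in $(\omega,\lambda_0,\lambda_1)$ and whose values of $\mu_1$ differ by $d\ne0$. Their difference $u$ satisfies $T(u)=0$, $W_1(u)=-W_0(u)=\omega d$, and $A_x(u)=\lambda_xW_x(u)$. Thus
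\begin{equation}\label{eq:u}
\Lambda(u)=-\omega^2d^2(\lambda_1-\lambda_0)\ne0.
\end{equation}
Lemmas~\ref{lem:flat} and \ref{lem:alg} show that some basic set is constant on the level set.

Conversely, suppose that a basic set is constant in $v$ under $P$, and let $\bar k=\int k(v)\,dv$. Use intercept-only models, with $D=1$ in the scalar equations and $D_{\nu_0},D_{\nu_1}$ the two unit vectors. The population equations depend only on $\bar k$, and their root is $\Delta(\bar k)$. The uniqueness conditions of Assumption~\ref{a:reg}(i) hold because the equations are linear with nonzero slopes. In particular, the Jacobian of \eqref{eq:kappa} is diagonal, with entries $-\omega p_x(\lambda_x-\lambda_{1-x})$ evaluated at $\bar k$.

Lemma~\ref{lem:fit} and Theorem~\ref{thm:bias} now give $q\tau=E\Phi\{O;\Delta(\bar k)\}=F(\bar k)$, that is, $\tau=\beta_0(\bar k)$. Likewise $\hat\tau_{\mr}=\beta_0(\hat k)$, where $\hat k$ is the vector of sample cell frequencies. The estimator may be defined arbitrarily when $\hat k$ is degenerate. Since $E|\hat k-\bar k|^2\le1/n$ and $\beta_0$ is Lipschitz near the closure of $\calK$, it is uniformly $n^{1/2}$-consistent. This estimator is the same for all sixteen sets. \qed

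\subsection{Proof of Theorem~\ref{thm:four}}

Apply \eqref{eq:bias} with true law $k$ and working value $\Delta(\tilde k)$. The mean of $\Phi$ is affine in $k$, and the right side is $O(|k-\tilde k|^2)$. So this mean is the first-order Taylor polynomial of $F$ at $\tilde k$, and the Hessian of $F$ is $-2Q$, where
\begin{equation}\label{eq:Q}
Q=(1-\omega)\,d\mu_0\Big(\frac{d\nu_1}{\mu_0}+\frac{d\nu_0}{1-\mu_0}\Big)+\frac{\omega}{\sigma_0^2}\,d\gamma\,d\rho+\frac{1-\omega}{\sigma_0^2(\lambda_1-\lambda_0)}\sum_xp_x\,d\lambda_x\,d\kappa_x.
\end{equation}
This is a sum of four products of eight linearly independent forms. It therefore has four positive eigenvalues, four negative eigenvalues, and a three-dimensional null space that contains $\partial k/\partial\mu_1$. A subspace on which $Q$ vanishes has dimension at most seven. If its dimension is seven, it contains the null space.

(i) Fix $k\in\calK$ and a four-dimensional subspace on which the Hessian at $k$ is positive definite. On a small sphere about the origin in this subspace, $F(k+u)+F(k-u)>2F(k)$. The Borsuk--Ulam theorem states that a continuous map from the three-sphere to $\mathbb R^m$, $m\le3$, takes equal values at some pair of antipodal points \citep{matousek2003}. Hence $N(k+u)=N(k-u)$ for some $u$ on the sphere. By Lemma~\ref{lem:flat}, $N$ is not adequate.

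(ii) The rank of $dN$ is locally constant on a dense open set, which includes all points of rank four. At a point $k$ of this set, the level set is locally a manifold of dimension $11-\operatorname{rank}dN\ge7$. Let $L$ be the affine hull of the level set. By Lemma~\ref{lem:flat}, $Q$ vanishes on the directions of $L$, so $\dim L\le7$. Thus the rank is four, $\dim L=7$, and the direction space of $L$ is $\ker dN(k)$.

This space contains $u=\partial k/\partial\mu_1$, for which $T(u)=0$ and \eqref{eq:u} holds with $d=1$. By Lemma~\ref{lem:alg}, a basic set is constant on $L\cap\calK$. Its members are coordinates and $L$ has codimension four, so it has exactly four members. Their differentials have the same joint kernel as $dN(k)$.

The eight possible kernels are distinct and vary continuously with $k$. Hence the same basic set occurs throughout a connected neighbourhood of $k$. Two submersions with the same kernels are locally invertible functions of each other. \qed

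\subsection{Proof of Theorem~\ref{thm:lists}}

\emph{Part (i).} The first assertion follows from Theorem~\ref{thm:complete}, because the nine functions are coordinates. For the second, we use a Baire category argument, an idea that goes back to \citet{lecam1960}.

If $S$ contains no basic set, it omits both members of some pair $(g,g')$ among $(\lambda_x,\kappa_x)$, $(\omega,\rho)$ and $(\mu_0,\nu_x)$. By \eqref{eq:chart}, $k$ is affine in each coordinate separately, and jointly affine in the response coordinates. Consider the two laws obtained by replacing $(g,g')$ with $(g+s,g'+t)$ and with $(g-s,g'-t)$. Their average is $k+st\,\partial_g\partial_{g'}k$. It has the same design as $k$, and its response coordinates are shifted by $st\,h$, where $h$ depends only on the design.

Write $f_x=f(X=x\mid R=0)$. Solving \eqref{eq:lin} and \eqref{eq:chart} gives the following nonzero components of $wh$, apart from that for $\chi$, where the scalar $w$ is as shown and $y=0,1$:
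\[
\begin{array}{lll}
(g,g') & w & \text{components of }wh\\ \hline
(\lambda_x,\kappa_x) & \lambda_1-\lambda_0 & \kappa_y:\ (2y-1)p_x/p_y,\qquad \rho:\ -p_x,\qquad \nu_y:\ (2y-1)p_x/f_y\\
(\omega,\rho) & \omega(1-\omega) & \rho:\ 1-\omega,\qquad \nu_y:\ -(2y-1)/f_y\\
(\mu_0,\nu_x) & 1 & \nu_x:\ (2x-1)/f_x
\end{array}
\]
In each row, the components other than those for $g'$ and $\chi$ do not depend on $g$. Also, the induced change $w(h_{\nu_1}-h_{\nu_0})$ in $\beta_0$ has a fixed nonzero sign.

Fix a closed coordinate box in $\calK$ with nonempty interior. Let $\calQ\subset\calP(S)$ consist of the laws taking values in this box for which all coordinates except $g,g',\chi$ are constant in $v$. It is complete under the $L_1$ distance between coordinate functions. Convergence in this distance implies convergence in total variation and convergence of $\tau$. The sets
\[
\calQ_m=\{P\in\calQ:\ P(|\hat\tau_n-\tau(P)|>\epsilon_n)\le1/4\text{ for all }n\ge m\}
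\]
are therefore closed. If the assertion fails, they cover $\calQ$. By Baire's theorem, some $\calQ_m$ then contains a ball. Shrinking the coordinates slightly towards the centre of the box, we may assume that the centre $P_0$ of the ball stays away from the boundary of the box.

For small $s>0$, subtract $s^2wh$ from the response coordinates of $P_0$ at each $v$. Then add $\pm(s,sw)$ to $(g,g')$, and call the results $k_\pm(v)$. Their average is the conditional law of $P_0$. By the table, the coordinates other than $g,g',\chi$ remain constant in $v$ and are the same for both signs.

Apply Lemma~\ref{lem:rand} to $k_\pm$ with equal weights. Then $\bar P=P_0$, and every $P_\sigma$ lies in $\calQ_m$ if $s$ is small. The function $F=(1-\omega)(\nu_1-\nu_0)$ is jointly affine in $(g,g')$ in all three cases. Therefore
\[
\tau'=\tau(P_0)-s^2E_{P_0}\{w(h_{\nu_1}-h_{\nu_0})\mid R=0\}\ne\tau(P_0).
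\]
Choose $n\ge m$ with $4\epsilon_n<|\tau'-\tau(P_0)|$. The event $\{|\hat\tau_n-\tau(P_0)|\le\epsilon_n\}$ has probability at least $3/4$ under $P_0^n$. Under the average of $P_\sigma^n$, it has probability at most $1/4+o(1)$ as $M\to\infty$. This contradicts Lemma~\ref{lem:rand}.

\medskip
\emph{Part (ii).} By \eqref{eq:map}, each combination in \eqref{eq:eight} determines a basic set. It is therefore adequate, by the converse direction in the proof of Theorem~\ref{thm:complete}.

Abbreviate $a=\mu_0^X$, $b=\mu_0^Y$ and $\delta=\delta^X$. A subset containing none of the eight combinations omits all members of one of
\[
\{a\},\ \{\pi,b\},\ \{\delta,b\},\ \{\pi,\beta_1\},\ \{\delta,\beta_1\},\ \{\omega,\rho\},\ \{\mu_0,\beta_0\},\ \{\mu_0,\phi_0\}.
\]
Use the coordinates \eqref{eq:ten} and $\chi$. The coordinate vectors of the omitted functions are tangent to the level sets. If the subset were adequate, Lemma~\ref{lem:flat} would force $Q$ to vanish on their span at every point of $\calK$.

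This fails for the last three sets. The second term of \eqref{eq:Q} handles $\{\omega,\rho\}$, and the first term equals $(1-\omega)\,d\mu_0\,(d\beta_0/\mu_0+d\phi_0/\sigma_0^2)$.

For the first five sets, only the last term of \eqref{eq:Q} contributes. Put $\bar\lambda=\lambda_1-\lambda_0$. Differentiating $\kappa_x=b+\beta_1(x-a)$, $\pi=\sum_xp_x\lambda_x$ and $p_1\lambda_1=\pi(a+\delta)$ gives
\[
\sum_xp_x\,d\lambda_x\,d\kappa_x=(db-\beta_1\,da)\,\alpha+d\beta_1\,\alpha',
\]
where $\alpha=d\pi-\bar\lambda\,d\mu_1$ and $\alpha'=d\{\pi(a+\delta)\}-\lambda_1\,d\mu_1-a\alpha$. Let $c'=1-(1-a)\lambda_1-a\lambda_0$, which is positive. Since $\mu_1=a+\pi\delta$,
\[
\alpha(\partial_a)=-\bar\lambda,\quad\alpha(\partial_\delta)=-\pi\bar\lambda,\quad\alpha(\partial_\pi)=1-\delta\bar\lambda,\quad\alpha'(\partial_\pi)=\delta c',\quad\alpha'(\partial_\delta)=\pi c'.
\]
All five numbers are nonzero. Indeed, $\delta\bar\lambda$ is the squared correlation of $X$ and $Z$ given $R=1$, which lies strictly between $0$ and $1$ on $\calK$. So $Q$ has a nonzero cross term on each of the four pairs. Finally, $Q(\partial_a)$ is a nonzero multiple of $\beta_1$, which does not vanish identically on $\calK$. \qed

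\end{document}
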